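\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mv}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
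\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Complemented ideals of real analytic functions]{Complemented ideals of real analytic functions and extension operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the complemented ideals of the algebra of real analytic functions on a connected open subset of $\R^d$. A closed ideal is complemented precisely when all its associated varieties, the embedded ones included, satisfy H\"ormander's local Phragm\'en-Lindel\"of condition and the quotient has a continuous norm. The same holds for submodules of free modules of finite rank. This extends Vogt's theorem on compact coherent subvarieties to non-compact varieties and to non-radical ideals. In particular, a closed real analytic submanifold admits a continuous linear extension operator if and only if it has finitely many connected components, and for ideals generated by polynomials no condition at infinity is needed. Our main tool is the short-time Fourier transform with shrinking Gaussian windows.
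\end{abstract}

\maketitle

\section{Introduction}

Cartan's Theorem B solves the basic extension and division problems for real analytic functions \cite{Cartan}. It does not tell whether the solutions can be chosen to depend linearly and continuously on the data. This amounts to asking which closed ideals are complemented in the algebra $\A(\Omega)$ of real analytic functions on an open set $\Omega\subseteq\R^d$. The question is delicate because $\A(\Omega)$ is a non-metrizable $(PLB)$-space, so that the splitting theory for Fr\'echet spaces does not apply, and because there are no partitions of unity with which to glue local solutions.

Vogt \cite{Vogt1} proved that a \emph{compact} coherent real analytic subvariety of $\R^d$ admits a continuous linear extension operator if and only if its complexification satisfies the local Phragm\'en-Lindel\"of condition at every real point. This condition originates in H\"ormander's work on partial differential equations in $\A(\Omega)$ \cite{Hormander}; see \cite{BMT} for its geometry. Later, Vogt also settled the case of algebraic curves \cite{Vogt2}. To our knowledge, the problem of describing all complemented ideals has remained open. We are not aware of a published solution even for the ideals of arbitrary closed submanifolds, or for the ideals generated by one polynomial.

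In this article we solve this problem. Let $\Omega$ be connected and let $I$ be a closed ideal of $\A(\Omega)$. Denote by $I_\xi$ the ideal generated by $I$ in the ring $\OO_\xi$ of holomorphic germs at $\xi\in\Omega$. Theorem \ref{main} states that $I$ is complemented if and only if the following two conditions hold:
\begin{itemize}
\item for every $\xi\in\Omega$, the variety of each associated prime of $\OO_\xi/I_\xi$ satisfies the local Phragm\'en-Lindel\"of condition at $\xi$;
\item $\A(\Omega)/I$ has a continuous norm.
\end{itemize}
For the ideal of a coherent subvariety the second condition means that there are only finitely many irreducible components (Theorem \ref{varieties}). For ideals of $\A(\R^d)$ generated by polynomials it always holds (Theorem \ref{algebraic}).

Like Debrouwere and Neyt \cite{DN}, we use the short-time Fourier transform. They used it and its reconstruction formula to transfer a problem about a $(PLB)$-space of functions to a weighted space, where it is decided by estimates of interpolation type. In the real analytic class the window has to shrink as the frequency grows, as in the Fourier-Bros-Iagolnitzer transform \cite{Sjostrand}. Our weighted spaces consist of sequences of holomorphic functions, and Theorem B is available in them. Together with the Hilbert scale method of Mityagin and Henkin \cite{MH}, this gives extension operators over compact sets. This step is a version for coherent sheaves of Vogt's theorem. The main difficulty is to pass from compact sets to $\Omega$. For this we cut off the reconstruction formula along a moving boundary and obtain a Runge theorem for operators, in which the error depends only on the values of the function on one fixed compact set. To get past the singular points of a variety we use a quantitative special case of theorems of Gabrielov \cite{Gabrielov} and Izumi \cite{Izumi}, for which we give a direct proof.

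The paper is organized as follows. Section \ref{sect-sheaves} contains preliminaries on coherent sheaves and the Phragm\'en-Lindel\"of condition. The tools from time-frequency analysis are developed in Section \ref{sect-tf}. In Section \ref{sect-main} we state the main results and derive some consequences. The Runge theorem for operators is shown in the auxiliary Section \ref{sect-runge}, and Section \ref{sect-proofs} is devoted to the proofs of the main results.

\section{Coherent sheaves and the Phragm\'en-Lindel\"of condition}\label{sect-sheaves}

We write $z=x+iy$ for points of $\CC^d$, $\|f\|_S=\sup_S|f|$, and $B^c=\R^d\setminus B$. An \emph{operator} is a continuous linear mapping. The letters $\Omega$ and $O$ stand for open subsets of $\R^d$ and $D$ stands for an open subset of $\CC^d$. The constants $C,c>0$ may change from line to line.

Let $\OO$ be the sheaf of holomorphic functions on $\CC^d$ and set $\A=\OO|_{\R^d}$. For a complex analytic set $V$ we denote by $\OO_V$ its reduced structure sheaf. Every $\Omega$ has a basis of Stein neighbourhoods $D$ with $D\cap\R^d=\Omega$. Coherent $\A$-modules on $\Omega$ and their morphisms extend to such neighbourhoods, and Theorems A and B hold on $\Omega$ and on its compact subsets \cite{Cartan,Grauert}. The ring $\A(K)$ is Noetherian for every compact cube $K$ \cite{Frisch}. Hence, an increasing sequence of coherent subsheaves of a coherent sheaf is stationary over each compact set.

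Let $\FF$ be a coherent sheaf. The spaces $\FF(D)$ are nuclear Fr\'echet spaces; for $\FF=\OO_V$ the topology is that of locally uniform convergence. For $K$ compact and $O$ open in $\R^d$ we set
\[
\FF(K)=\varinjlim_{D\supset K}\FF(D),\qquad \FF(O)=\varprojlim_{K\subset O}\FF(K).
\]
Then, $\FF(K)$ is a nuclear $(DFS)$-space. We use the same definitions on manifolds. We refer to \cite{BS,GR} for these matters, and record three standard facts.
\begin{itemize}
\item[$(F1)$] A monomorphism of coherent sheaves induces topological embeddings with closed range between all these spaces of sections. An epimorphism induces quotient mappings over compact sets.
\item[$(F2)$] If $K_1,\dots,K_n$ are compact, then $\FF(\bigcup K_i)\to\prod\FF(K_i)$ is a topological embedding.
\item[$(F3)$] The spaces $\FF(K)$ and $\A(O)$ are barrelled (see \cite{Martineau} for the latter). So a pointwise convergent series of operators defined on them is an operator.
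\end{itemize}

\begin{lemma}\label{closed}
Let $M$ be a closed submodule of $\A(\Omega)^N$ and let $\MM\subseteq\A^N$ be the sheaf generated by $M$. Then, $\MM$ is coherent, $M=\MM(\Omega)$, and $\A(\Omega)^N/M=(\A^N/\MM)(\Omega)$ as locally convex spaces.
\end{lemma}
\begin{proof}
By the Noetherian property, finitely many elements of $M$ generate $\MM$ over a given compact set $K$. Thus $\MM$ is coherent and, by Theorem B, these elements generate the $\A(K)$-module $\MM(K)$. As the entire functions are dense in $\A(K)$, $M$ is dense in $\MM(K)$. Hence, for each continuous seminorm on $\A(K)^N$, the distances to $M$ and to $\MM(K)$ coincide. The result now follows from Theorem B and $(F1)$.
\end{proof}

\begin{lemma}\label{filtration}
A finitely generated module $M$ over a Noetherian ring $R$ has a finite filtration each of whose quotients embeds into $(R/\pp)^r$ for some $r$ and some associated prime $\pp$ of $M$.
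\end{lemma}
\begin{proof}
Let $M\neq0$ and let $\pp=(g_1,\dots,g_s)$ be maximal among the associated primes. The kernel $M'$ of $M\to M^s$, $f\mapsto(g_if)_i$, is a non-zero torsion-free $R/\pp$-module and therefore embeds into a free one. Since $M/M'\subseteq M^s$, the associated primes of $M/M'$ are among those of $M$. Repeat the argument with $M/M'$. The process stops as $M$ is Noetherian.
\end{proof}

\begin{definition}
Let $V$ be a complex analytic set near $\xi\in V\cap\R^d$. We say that $V$ satisfies $\PL(\xi)$ if for every sufficiently small neighbourhood $D$ of $\xi$ there are a neighbourhood $D'\subseteq D$ of $\xi$ and $A>0$ such that, for all $t>0$ and $f\in\OO_V(D)$,
\[
\|f\|_{V\cap D}\le e^t\ \mbox{ and }\ \|f\|_{V\cap D\cap\R^d}\le1\quad\Longrightarrow\quad |f(z)|\le e^{At|y|},\quad z\in V\cap D'.
\]
\end{definition}

\begin{remark}\label{PL-remark}
$(i)$ The set $\CC^d$ satisfies $\PL(\xi)$, by the two-constants theorem on half-discs in the lines $x+\CC y$. After a change of coordinates, so does the complexification of any real analytic submanifold.

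$(ii)$ A germ satisfies $\PL(\xi)$ if and only if all its irreducible components do. For the non-trivial direction, apply the condition to $hf^n$, where $h$ vanishes on the other components, and let $n\to\infty$.

$(iii)$ If $V$ satisfies $\PL(\xi)$, then a germ $h\in\OO_{V,\xi}$ which vanishes on $V\cap\R^d$ is zero. Indeed, assume $|h|\le1$, apply the condition to $e^th$, and let $t\to\infty$.

$(iv)$ The condition is usually stated for plurisubharmonic functions $u$ instead of $t^{-1}\log|f|$ \cite{BMT}. The two versions agree, as one sees by considering $u(z)+\log|w|$ and using that holomorphic and plurisubharmonic hulls coincide in Stein spaces \cite{FN}. We shall not need this.
\end{remark}

The following two conditions are central to this article.

\begin{definition}
Let $\FF$ be a coherent $\A$-module on $\Omega$. We say that $\FF$ is of \emph{type} $\PL$ if, for every $\xi\in\Omega$, the variety of each associated prime of $\FF_\xi$ satisfies $\PL(\xi)$. We say that $\FF$ satisfies $(U)$ if there is a compact set $K\subset\Omega$ such that $\FF(\Omega)\to\FF(K)$ is injective. Such a set $K$ is called a \emph{set of uniqueness}.
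\end{definition}

Both conditions are inherited by coherent subsheaves and are stable under extensions. The sheaves $\A^N$ are of type $\PL$.

\begin{lemma}\label{components}
Let $V$ be an analytic set in a complex neighbourhood of $\Omega$ and let $\nu$ be its normalization mapping.
\begin{itemize}
\item[$(i)$] $\OO_V|_\Omega$ satisfies $(U)$ if and only if $\nu^{-1}(\Omega)$ has finitely many connected components.
\item[$(ii)$] If $\OO_V(\Omega)$ is an integral domain, then $\nu^{-1}(\Omega)$ is connected.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y$ be a proper subset of $\nu^{-1}(\Omega)$ that is open and closed. Its characteristic function is a section of the coherent sheaf $\nu_*\OO$ over $\Omega$. The annihilator of this section in $\OO_V|_\Omega$ consists of the germs vanishing on the branches that belong to $Y$, so it is not zero. By Theorem A there is $f_Y\in\OO_V(\Omega)\setminus\{0\}$ with $f_Y\circ\nu=0$ near $Y$. If $Y\neq\emptyset$ and $Y'$ is its complement, then $f_Yf_{Y'}=0$. This shows $(ii)$.

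The set $\nu^{-1}(\Omega)$ is real analytic and thus locally connected. Hence, for $K$ compact, $\nu^{-1}(K)$ lies in a union $Y$ of finitely many components. If there are infinitely many components, $f_Y$ shows that $K$ is not a set of uniqueness. Conversely, by the identity theorem on the normalization, $K$ is a set of uniqueness as soon as $\nu^{-1}(K)$ meets every component.
\end{proof}

\section{Real analytic functions and time-frequency analysis}\label{sect-tf}

We set $z^2=\sum z_i^2$ and $\beta(y)=\sum(y_i^2+|y_i|)$. The index $j$ runs through the positive integers. Let $u\in L^\infty(\R^d)$ have compact support. Its \emph{short-time Fourier transform} with respect to the window $e^{-jx^2}$ is
\[
\mathcal V_ju(x,\zeta)=\int_{\R^d}u(s)e^{-j(s-x)^2}e^{-is\cdot\zeta}\dd s .
\]
We reconstruct $u$ from the frequencies in $[-j,j]^d$ by setting
\[
P_ju(x)=\frac1{(2\pi)^d}\int_{[-j,j]^d}\mathcal V_ju(x,\zeta)e^{ix\cdot\zeta}\dd\zeta=\int_{\R^d}\kappa_j(x-s)u(s)\dd s,
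\]
where $\kappa_j(z)=e^{-jz^2}\prod_{i}\sin(jz_i)/(\pi z_i)$. Put $\Delta_1=P_1$ and $\Delta_j=P_j-P_{j-1}$ for $j\geq 2$. The functions $P_ju$ are entire and
\begin{gather}
|\kappa_j(z)|\le j^de^{j(\beta(y)-|x|^2)},\label{kappa}\\
|P_ju(z)|+|\Delta_ju(z)|\le Cj^de^{j\beta(y)}\|u\|_{L^\infty}.\label{growth}
\end{gather}
For a Borel set $B\subseteq\R^d$ we use the entire cut-off functions
\[
\psi_j^B(z)=(j/\pi)^{d/2}\int_Be^{-j(z-s)^2}\dd s .
\]
They are non-negative on $\R^d$ and satisfy
\begin{equation}\label{cutoff}
\psi_j^B+\psi_j^{B^c}=1,\qquad |\psi_j^B(z)|\le2^{d/2}\exp\left(j\left(|y|^2-\tfrac12\dist(x,B)^2\right)\right).
\end{equation}
The same notation will be used in every dimension.

\begin{lemma}\label{reconstruction}
If $u$ is real analytic near $x_0$, then there are a complex neighbourhood $D$ of $x_0$ and $C,c>0$ such that $\|P_ju-u\|_D\le Ce^{-cj}$ for all $j$.
\end{lemma}
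\begin{proof}
Let $x_0=0$ and choose $\rho\in(0,1)$ such that $u$ is holomorphic near $Q^d$, where $Q=[-\rho,\rho]+i[-\rho,\rho]$. By \eqref{kappa}, the integral over the complement of $[-\rho,\rho]^d$ is exponentially small for $z$ near $0$. Let $\Gamma^+$ and $\Gamma^-$ be the paths from $-\rho$ to $\rho$ along the upper and the lower half of $\partial Q$. For $d=1$ the residue theorem gives
\[
\int_{-\rho}^\rho\kappa_j(z-s)u(s)\dd s=u(z)+\sum_\pm\frac{\pm1}{2\pi i}\int_{\Gamma^\pm}\frac{e^{\pm ij(s-z)-j(s-z)^2}}{s-z}u(s)\dd s .
\]
We have $\re(\pm is-s^2)<0$ on $\Gamma^\pm$. Hence, uniformly for $z$ near $0$, the last sum is the integral of $u$ against a measure on $\partial Q$ of total variation at most $Ce^{-cj}$. For general $d$ we apply this formula in each variable.
\end{proof}

For bounded $O$ we define the bounded complex neighbourhood
\[
\widehat O=\{z\in\CC^d~|~4\beta(y)<\dist(x,O^c)^2\}.
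\]
Note that $\widehat O$ increases with $O$.

\begin{lemma}\label{smoothing}
Let $O'\Subset O$.
\begin{itemize}
\item[$(i)$] There are a compact set $L\subset O$ and operators $G_0:\A(O)\to\A(\R^d)$ and $S_j:\A(O)\to\OO(\CC^d)$ such that $g=G_0g+\sum_jS_jg$ on $O'$ and
\[
|S_jg(z)|\le Cj^d\exp\left(j\left(2\beta(y)-\tfrac12\dist(x,(O')^c)^2\right)\right)\|g\|_L,\qquad z\in\CC^d.
\]
\item[$(ii)$] For every $\varepsilon>0$ there is an operator $G:\A(O)\to\A(\R^d)$ such that $(g-Gg)|_{O'}$ extends holomorphically to $\widehat{O'}$ and $\|g-Gg\|_{\widehat{O'}}\le\varepsilon\|g\|_O$ for all $g\in\A(O)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $L\subset O$ be a compact neighbourhood of $\overline{O'}$ and set
\[
G_0g=\sum_j\psi_j^{O'}\Delta_j(1_Lg),\qquad S_jg=\psi_j^{(O')^c}\Delta_j(1_Lg).
\]
The first series converges uniformly on a complex neighbourhood of each real point. On $\overline{O'}$ this follows from Lemma \ref{reconstruction} and \eqref{cutoff}, and elsewhere from \eqref{growth} and \eqref{cutoff}. By $(F3)$, $G_0$ is an operator. The remaining assertions follow from the same three estimates.

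$(ii)$ Apply $(i)$ to $O''$, where $O'\Subset O''\Subset O$, and set $\delta=\dist(O',(O'')^c)$. For $x\in O'$ we have $\dist(x,(O'')^c)\ge\dist(x,(O')^c)+\delta$. Thus $\|S_jg\|_{\widehat{O'}}\le Cj^de^{-j\delta^2/2}\|g\|_L$, and we may take $G=G_0+\sum_{j\le n}S_j$ with $n$ large.
\end{proof}

The sequences $(\Delta_ju)_j$ lead to the following weighted spaces. Let $\FF$ be a coherent sheaf on $D$ and let $\varphi:D\to\R$ be upper semicontinuous. We denote by $\FF_\varphi(D)$ the space of all sequences $(f_j)_j$ in $\FF(D)$ with the following property: for all $z\in D$ and $c>\varphi(z)$, the sequence $(e^{-cj}f_j)_j$ is bounded in $\FF(D')$ for some neighbourhood $D'$ of $z$. Equivalently, $(e^{-cj}f_j)_j$ is bounded in $\FF(\{\varphi<c\})$ for each $c\in\R$. In particular, if $\varphi\le0$ on $D\cap\R^d$, then
\begin{equation}\label{subexp}
\limsup_{j\to\infty}p(f_j)^{1/j}\le1
\end{equation}
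for every continuous seminorm $p$ on $\FF(D\cap\R^d)$.

\begin{lemma}\label{weightedB}
Let $D$ be Stein and let $\varphi(z)=A|y|$, $A>0$. Then,
\begin{itemize}
\item[$(i)$] $\FF_\varphi(D)$ is a nuclear Fr\'echet space and every epimorphism $\GG\to\FF$ of coherent sheaves induces a surjection $\GG_\varphi(D)\to\FF_\varphi(D)$.
\item[$(ii)$] If $D=D_1\cup D_2$, then $\FF_\varphi(D_1\cap D_2)=\FF_\varphi(D_1)+\FF_\varphi(D_2)$.
\end{itemize}
\end{lemma}
\begin{proof}
The sections of the pull-back of $\FF$ over the product of an open set $D'$ and a disc are the holomorphic $\FF(D')$-valued functions on that disc. By the Cauchy estimates, $(f_j)_j\mapsto\sum_jf_jw^{j-1}$ therefore identifies $\FF_\varphi(D)$ with the space of sections of the pull-back over
\[
\{(z,w)\in D\times\CC~|~|w|<e^{-\varphi(z)}\},
\]
and we give $\FF_\varphi(D)$ the corresponding topology. The same applies to open subsets of $D$. The above domain is Stein as $\varphi$ is plurisubharmonic, so both assertions follow from Theorem B.
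\end{proof}

\section{Statement of the main results}\label{sect-main}

Our first main result describes the complemented submodules of $\A(\Omega)^N$. The case of ideals is $N=1$.

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^d$ be open and connected. Let $M$ be a closed submodule of $\A(\Omega)^N$, let $\MM$ be the sheaf generated by $M$, and set $\FF=\A^N/\MM$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $M$ is a complemented subspace of $\A(\Omega)^N$.
\item[$(ii)$] $\FF$ is of type $\PL$ and $\A(\Omega)^N/M$ has a continuous norm.
\item[$(iii)$] $\FF$ is of type $\PL$ and satisfies $(U)$.
\end{itemize}
\end{theorem}

The implication $(iii)\Rightarrow(i)$ is a particular case of our second main result.

\begin{theorem}\label{splitting}
Let $q:\GG\to\FF$ be an epimorphism between coherent $\A$-modules of type $\PL$ on $\Omega$. If $\FF$ satisfies $(U)$, then $q:\GG(\Omega)\to\FF(\Omega)$ has a continuous linear right inverse.
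\end{theorem}

We now turn to extension operators. Let $X\subseteq\Omega$ be a closed coherent real analytic subvariety, that is, a closed analytic subset whose ideal sheaf $\mathcal I_X$ is coherent. We write $\A(X)=(\A/\mathcal I_X)(\Omega)$ for the space of real analytic functions on $X$. An \emph{extension operator} is a continuous linear right inverse of the restriction mapping $\A(\Omega)\to\A(X)$. Let $V$ be a complexification of $X$, so that $\OO_V|_\Omega=\A/\mathcal I_X$, and let $\nu$ be its normalization mapping. By the \emph{irreducible components} of $X$ we mean the images of the connected components of $\nu^{-1}(\Omega)$.

\begin{theorem}\label{varieties}
Let $\Omega\subseteq\R^d$ be open and connected.
\begin{itemize}
\item[$(i)$] A closed coherent subvariety $X\subseteq\Omega$ admits an extension operator if and only if $X$ has finitely many irreducible components and its complexification satisfies $\PL(\xi)$ for all $\xi\in X$.
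\item[$(ii)$] A closed real analytic submanifold of $\Omega$ admits an extension operator if and only if it has finitely many connected components.
\end{itemize}
\end{theorem}
\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{closed}, Remark \ref{PL-remark} and Lemma \ref{components}$(i)$.
\end{proof}

For compact $X$ the finiteness condition is automatic and we recover Vogt's theorem \cite{Vogt1}. It is also automatic in the algebraic case.

\begin{theorem}\label{algebraic}
Let $I$ be an ideal of $\CC[z_1,\dots,z_d]$ and let $V_1,\dots,V_n$ be the varieties of the associated primes of $\CC[z_1,\dots,z_d]/I$. Then, $I\A(\R^d)$ is complemented in $\A(\R^d)$ if and only if each $V_i$ satisfies $\PL(\xi)$ for all $\xi\in V_i\cap\R^d$.

In particular, multiplication by a polynomial $P\neq0$ has a continuous linear left inverse on $\A(\R^d)$ if and only if the complex zero set of $P$ satisfies $\PL(\xi)$ at every real zero $\xi$ of $P$.
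\end{theorem}
\begin{proof}
By Theorem B, $I\A(\R^d)$ is the space of sections of the sheaf $I\A$ and thus is closed. Set $\FF=\A/I\A$. The rings $\OO_\xi$ are flat over the polynomial ring, and the prime ideal of $V_i$ generates the ideal sheaf of $V_i$ \cite{Serre}. Hence, $\FF$ contains each $\OO_{V_i}|_{\R^d}$ and, by Lemma \ref{filtration}, has a finite filtration whose quotients embed into powers of these sheaves. It follows that $\FF$ is of type $\PL$ precisely when the stated condition holds. Moreover, the preimage of $\R^d$ in the normalization of $V_i$ is semialgebraic and therefore has finitely many connected components. So $\FF$ satisfies $(U)$ by Lemma \ref{components}$(i)$, and Theorem \ref{main} applies. The last assertion follows from $(F1)$ and Remark \ref{PL-remark}$(ii)$.
\end{proof}

\begin{example}
$(i)$ The zero set of $\sin x_1\sin x_2$ in $\R^2$ is connected and satisfies the Phragm\'en-Lindel\"of condition everywhere, but it does not admit an extension operator.

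$(ii)$ The ideal of $\A(\R^3)$ generated by $x_3^2$ and $x_3(x_1^2+x_2^2)$ is not complemented, although its radical is. Indeed, the embedded components $\{z_3=0,\ z_1=\pm iz_2\}$ violate Remark \ref{PL-remark}$(iii)$.
\end{example}

\begin{remark}
Theorem \ref{main} also settles the case of a connected real analytic manifold $Y$. Embed $Y$ as a closed submanifold of some $\R^d$ \cite{Grauert}. By Theorem \ref{varieties}$(ii)$, a closed submodule of $\A(Y)^N$ is complemented if and only if its preimage in $\A(\R^d)^N$ is.
\end{remark}

\section{A Runge theorem for operators}\label{sect-runge}

In this section we approximate operators with values in $\A(O)$ by operators with values in $\A(\R^d)$.

\begin{definition}
Let $p$ and $p'$ be continuous seminorms on a locally convex space $F$. We write $p\mv p'$ if for all $O'\Subset O\subseteq\R^d$ and every operator $T:F\to\A(O)$ with $\|Tf\|_O\le Cp(f)$, $f\in F$, there are an operator $G:F\to\A(\R^d)$ and $C'>0$ such that
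\[
\|(T-G)f\|_{O'}\le C'p'(f),\qquad f\in F.
\]
The space $F$ is said to satisfy $(R)$ if there is a continuous seminorm $p_0$ such that $p\mv p_0$ for all continuous seminorms $p$.
\end{definition}

The relation $\mv$ is transitive, and $p\le Cp'$ implies $p\mv p'$.

\begin{lemma}\label{permanence}
\mbox{}
\begin{itemize}
\item[$(i)$] Let $\Phi_i:F\to F_i$, $i=1,\dots,n$, be operators and let $p_i\mv p_i'$ on $F_i$. Then, $\sum p_i\circ\Phi_i\mv\sum p_i'\circ\Phi_i$ on $F$. In particular, $(R)$ is inherited by subspaces and finite products.
\item[$(ii)$] Let $F$ satisfy $(R)$ with the seminorm $p_0$. For all $O'\Subset O$, all operators $T:F\to\A(O)$ and all $\varepsilon>0$ there is an operator $G:F\to\A(\R^d)$ such that $(T-G)f|_{O'}$ extends holomorphically to $\widehat{O'}$ and $\|(T-G)f\|_{\widehat{O'}}\le\varepsilon p_0(f)$ for all $f\in F$.
\end{itemize}
\end{lemma}
\begin{proof}
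Choose $O'\Subset O_1\Subset O_2\Subset O$.

$(i)$ Suppose that $\|Tf\|_O\le C\sum p_i(\Phi_if)$. By Lemma \ref{smoothing}$(ii)$, after subtracting an operator with values in $\A(\R^d)$, we may assume that $Tf$ is holomorphic on $\widehat{O_2}$ and satisfies this bound there. The Banach space $L^\infty(\widehat{O_2})$ is injective. Hence, $(\Phi_if)_i\mapsto Tf$ extends to a linear mapping $\prod F_i\to L^\infty(\widehat{O_2})$ that is continuous for the seminorm $\sum p_i$. We compose it with the Bergman projection of $\widehat{O_2}$. This gives operators $T_i:F_i\to\A(O_1)$ with $\|T_ig\|_{O_1}\le Cp_i(g)$ and $T=\sum T_i\Phi_i$ on $O_1$. It remains to apply $p_i\mv p_i'$ to $T_i$.

$(ii)$ The seminorm $f\mapsto\|Tf\|_{O_2}$ is continuous. So there is an operator $G_1:F\to\A(\R^d)$ with $\|(T-G_1)f\|_{O_1}\le Cp_0(f)$. Now apply Lemma \ref{smoothing}$(ii)$ to the pair $O'\Subset O_1$.
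\end{proof}

The next result is the key to the global part of the proof of Theorem \ref{splitting}.

\begin{proposition}\label{moving}
Let $p$ be a continuous seminorm on $\A(\R^m)$ and let $B\subset\R^m$ be non-empty, bounded and open. Then, $p\mv\|\cdot\|_B$.
\end{proposition}
\begin{proof}
After a translation, $[-\delta,\delta]^m\subset B$ for some $\delta>0$. Let $T:\A(\R^m)\to\A(O)$ be an operator and let $O'\Subset O_1\Subset O_2\Subset O$. Let $L$, $G_0$ and $S_j$ be as in Lemma \ref{smoothing}$(i)$ for the pair $O_2\Subset O$. The seminorm $f\mapsto\|Tf\|_L$ is dominated by a continuous seminorm on $\A([-r,r]^m)$ for some $r>0$. For $\eta\in(0,1/4)$ set
\[
Q_\eta=\{w\in\CC^m~|~|\re w_i|<r+\eta,\ |\im w_i|<\eta\mbox{ for all }i\}.
\]
For all $f\in\A(\R^m)$ that extend holomorphically to $Q_\eta$ we then have
\begin{equation}\label{ST}
|S_jTf(z)|\le C_\eta j^d\exp\left(j\left(2\beta(y)-\tfrac12\dist(x,O_2^c)^2\right)\right)\|f\|_{Q_\eta}.
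\end{equation}
By \eqref{cutoff}, for $k$ large the entire function $\lambda=(r+2)\psi_k^{O_1^c}$ satisfies
\[
0\le\lambda\le\delta\ \mbox{ on }O',\qquad \lambda\ge r+1\ \mbox{ on }O_2^c .
\]
For $f\in\A(\R^m)$ and $\mu\in\CC$ close to $[0,\infty)$ we define the entire function
\[
W_j(\mu)f=\mu^m\int_{[-1,1]^m}\kappa_j(\,\cdot\,-\mu s)f(\mu s)\dd s .
\]
Note that $W_j(\mu)f=P_j(1_{[-\mu,\mu]^m}f)$ for $\mu\ge0$. Put
\[
R_jf(z)=\big(S_jTW_j(\lambda(z))f\big)(z)=\lambda(z)^m\int_{[-1,1]^m}k_j(z,\lambda(z)s)f(\lambda(z)s)\dd s,
\]
where $k_j(z,w)=(S_jT\kappa_j(\,\cdot\,-w))(z)$. As $k_j$ is entire, $R_j:\A(\R^m)\to\A(\R^d)$ is an operator. We claim that, for every $f\in\A(\R^m)$, the series $\sum_j(S_jTf-R_jf)$ converges uniformly on a complex neighbourhood of each $x_0\in\R^d$.

First, let $x_0\in O_2$. By \eqref{kappa} and \eqref{ST}, for $z$ so close to $x_0$ that $|\im\lambda(z)|<\eta$,
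\begin{equation}\label{Rj}
|R_jf(z)|\le C_\eta|\lambda(z)|^mj^{d+m}e^{j\left(6m\eta+2\beta(y)-\frac12\dist(x,O_2^c)^2\right)}\sup_{s\in[-1,1]^m}|f(\lambda(z)s)| .
\end{equation}
Taking $\eta$ small, we see that $R_jf$ is exponentially small near $x_0$. So is $S_jTf$, by Lemma \ref{smoothing}$(i)$.

Next, let $x_0\notin O_2$ and set $\mu_0=\lambda(x_0)\ge r+1$. Lemma \ref{reconstruction} gives $\|f-W_j(\mu_0)f\|_{Q_\eta}\le Ce^{-cj}$ for $\eta$ small. Let $|\mu-\mu_0|<\eta$. By Cauchy's theorem, we may replace the segment $[-\mu,\mu]$ in each variable of the integral $W_j(\mu)f$ by the polygonal path through $-\mu,-\mu_0,\mu_0,\mu$. Thus $W_j(\mu)f-W_j(\mu_0)f$ is a sum of integrals in each of which one variable is within distance $\eta$ of $\pm\mu_0$. By \eqref{kappa},
\[
\|W_j(\mu)f-W_j(\mu_0)f\|_{Q_\eta}\le Cj^me^{j(6m\eta-1/4)} .
\]
Hence, for $\eta$ small, $\|f-W_j(\mu)f\|_{Q_\eta}\le Ce^{-cj}$ whenever $|\mu-\mu_0|<\eta$. Now \eqref{ST} yields
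\[
|S_jTf(z)-R_jf(z)|=\big|S_jT\big(f-W_j(\lambda(z))f\big)(z)\big|\le Cj^de^{j(2\beta(y)-c)}
\]
for $z$ near $x_0$. This proves the claim.

By $(F3)$, $G=G_0T+\sum_j(S_jT-R_j)$ is an operator from $\A(\R^m)$ to $\A(\R^d)$. On $O'$ we have $(T-G)f=\sum_jR_jf$. Since $0\le\lambda\le\delta$ on $O'$, the estimate \eqref{Rj} with $\eta$ small gives $\|(T-G)f\|_{O'}\le C\|f\|_B$.
\end{proof}

Proposition \ref{moving} moves a seminorm within a connected manifold. We shall also need to pass from one connected component to another. For a function $f$ that is analytic near a point $a$ of a manifold we write, in a given chart,
\[
|f|_{a,n}=\max_{|\alpha|\le n}\frac{|\partial^\alpha f(a)|}{\alpha!}.
\]
If $\gamma$ is an analytic mapping, then
\begin{equation}\label{chain}
|f\circ\gamma|_{a,n}\le C^n|f|_{\gamma(a),n},\qquad n\ge0,
\end{equation}
with $C$ independent of $f$ and locally uniform in $a$. To see this, replace $f$ by its Taylor polynomial of degree $n$ and use the Cauchy estimates. In particular, the following notion does not depend on the charts.

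\begin{definition}
Let $Z$ be a real analytic manifold and let $F$ be a subspace of $\A(Z)$. We say that $a\in Z$ \emph{controls} $b\in Z$ if there are $C_0\geq 1$ and a positive integer $k$ such that
\begin{equation}\label{control}
|f|_{b,n}\le C_0^n|f|_{a,kn},\qquad f\in F,\ n\ge0 .
\end{equation}
A connected component $Z'$ controls a connected component $Z''$ if some point of $Z'$ controls some point of $Z''$.
\end{definition}

\begin{proposition}\label{linked}
Let $Z$ be a real analytic manifold of pure dimension $m\ge1$ and let $F$ be a subspace of $\A(Z)$. Suppose that there is a component $Z_0$ such that every component is the last term of a finite sequence $Z_0,Z_1,\dots,Z_n$ in which each component controls the next one. Then, $F$ satisfies $(R)$.
\end{proposition}
\begin{proof}
All charts below map onto $\R^m$. Let $Z'$ be a component, let $p$ be a continuous seminorm on $\A(Z')$, and let $B\Subset Z'$ be non-empty and open. By $(F2)$, $p$ is dominated by a finite sum of seminorms that come from charts. Applying Proposition \ref{moving} and Lemma \ref{permanence}$(i)$ along chains of overlapping charts, we find that
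\begin{equation}\label{inside}
p\mv\|\cdot\|_B\quad\mbox{on }F.
\end{equation}
A continuous seminorm on $\A(Z)$ involves only finitely many components. In view of \eqref{inside}, it therefore suffices to show the following: if $a$ controls $b$, then $\|\cdot\|_B\mv\|\cdot\|_Q$ on $F$ for some non-empty relatively compact open subsets $B$ and $Q$ of the components of $b$ and $a$, respectively.

Let $f_a,f_b\in\A(\R^m)$ denote $f$ in charts centred at $a$ and $b$, and let $Q=(-1,1)^m$ in the first chart. By \eqref{control} and the Hahn-Banach theorem, there are numbers $c_{\alpha,\gamma}$ with $\sum_\gamma|c_{\alpha,\gamma}|\le C_0^{|\alpha|}$ such that the mapping
\[
\Lambda:\sum_\gamma g_\gamma w^\gamma\mapsto\sum_\alpha\Big(\sum_{|\gamma|\le k|\alpha|}c_{\alpha,\gamma}g_\gamma\Big)w^\alpha
\]
sends the germ of $f_a$ at $0$ to that of $f_b$ for all $f\in F$. Let $\DD(r)$ be the polydisc of radius $r$ about $0$. The Cauchy estimates give
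\begin{equation}\label{Lambda}
\|\Lambda g\|_{\DD(r^k/(2C_0))}\le2^m\|g\|_{\DD(r)},\qquad0<r\le1 .
\end{equation}
Set $\theta(t,u)=t^{3k}u/(2C_0)$ for $|t|<1$ and $u\in\DD(1)$, and define
\[
h_j=\big(\Lambda\Delta_j(1_Qf_a)\big)\circ\theta .
\]
By \eqref{growth} and \eqref{Lambda} with $r=|t|^3$,
\begin{equation}\label{hj}
|h_j(t,u)|\le Cj^me^{2mj|t|^3}\|f\|_Q .
\end{equation}
Moreover, by Lemma \ref{reconstruction} and \eqref{Lambda}, for $t$ in a complex neighbourhood of $0$ we have $|h_j|\le Ce^{-cj}$ and, if $f\in F$, $\sum_jh_j=f_b\circ\theta$.

Let $Y=(-\tau,\tau)\times(-1,1)^m$, where $\tau=1/(4m)$. Consider the series
\[
\Phi^-f=\sum_j\psi_j^{[0,\infty)}(t)h_j(t,u),\qquad\Phi^+f=\sum_j\psi_j^{(-\infty,0)}(t)h_j(t,u).
\]
Both converge uniformly near the points of $Y$ with $t=0$, and there $\Phi^-f+\Phi^+f=f_b\circ\theta$ for $f\in F$. Since $2m|t|^3<t^2/2$ for $0<|t|<\tau$, \eqref{cutoff} and \eqref{hj} show that $\Phi^\pm f$ also converges uniformly near the points of $Y$ with $\pm t>0$. They also show that, for fixed non-empty open sets $B^\pm\Subset Y\cap\{\pm t>0\}$,
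\begin{equation}\label{Phi}
\|\Phi^\pm f\|_{B^\pm}\le C\|f\|_Q .
\end{equation}
By $(F2)$ and $(F3)$, we obtain an operator $\Phi:F\to\A(Y)$ by setting
\[
\Phi f=\Phi^-f\ \mbox{ for }t\le0,\qquad\Phi f=f_b\circ\theta-\Phi^+f\ \mbox{ for }t\ge0 .
\]
The box $Y$ is analytically diffeomorphic to $\R^{m+1}$ and the set $B=\theta(B^+)$ is open. Hence, \eqref{Phi}, Proposition \ref{moving} and Lemma \ref{permanence}$(i)$ give
\[
\|\cdot\|_B\le\|\Phi\,\cdot\,\|_{B^+}+C\|\cdot\|_Q\ \mv\ \|\Phi\,\cdot\,\|_{B^-}+C\|\cdot\|_Q\le2C\|\cdot\|_Q .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sect-proofs}

We begin with the necessity of the Phragm\'en-Lindel\"of condition. We write $B(z,r)$ for open balls in $\CC^d$.

\begin{proposition}\label{necessity}
Let $q:\A^N\to\FF$ be an epimorphism of coherent sheaves on $\Omega$. If $q:\A(\Omega)^N\to\FF(\Omega)$ has a continuous linear right inverse $E$, then $\FF$ is of type $\PL$.
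\end{proposition}
\begin{proof}
Extend $\FF$ and $q$ to a Stein open set $D$ with $D\cap\R^d=\Omega$. Let $\xi\in\Omega$ and let $V$ be the variety of an associated prime of $\FF_\xi$. For all small $r>0$ we have $B(\xi,3r)\subset D$ and there is a section $\sigma$ of $\FF$ over this ball such that $h\mapsto h\sigma$ is a monomorphism $\OO_V\to\FF$. Fix such an $r$.

By Grothendieck's factorization theorem there are $B(\xi,\rho)\Subset D$ and $D_0\Subset D$ such that, for $g\in\FF(D)$, the function $Eg$ extends holomorphically to $B(\xi,\rho)$ and $\|Eg\|_{B(\xi,\rho)}$ is dominated by a continuous seminorm on $\FF(D_0)$. The sections $g-qEg$, $g\in\FF(D)$, generate a coherent subsheaf of $\FF$ on $B(\xi,\rho)$ whose stalk at $\xi$ is zero. Hence, they all vanish on one neighbourhood of $\xi$.

Let $t>0$ and let $f\in\OO_V(B(\xi,3r))$ satisfy $|f|\le e^t$, with $|f|\le1$ at the real points. Let $z_0=x_0+iy_0\in V\cap B(\xi,r)$. The constants $A_i$ and $\rho'$ below do not depend on $t$, $f$ and $z_0$. Set
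\[
h(z)=f(z)e^{-t(z-x_0)^2/r^2},\qquad\varphi(z)=4t|y|/r,
\]
and $D_1=B(x_0,2r)$, $D_2=D\setminus\overline{B(x_0,r)}$. On $V\cap D_1$ we have $\log|h|\le5t$, and $|h|\le1$ at the real points. On $V\cap D_1\cap D_2$,
\[
\log|h(z)|\le t+\frac{t}{r^2}\left(2|y|^2-|z-x_0|^2\right)\le\varphi(z).
\]
By Lemma \ref{weightedB}$(ii)$, $h^j\sigma=a_j-b_j$ on $D_1\cap D_2$ with $(a_j)_j\in\FF_\varphi(D_2)$ and $(b_j)_j\in\FF_\varphi(D_1)$. Define $g_j\in\FF(D)$ as $h^j\sigma+b_j$ on $D_1$ and as $a_j$ on $D_2$. Then, $(g_j)_j\in\FF_\chi(D)$, where $\chi=\max\{\varphi,\log|h|\}$ on $V\cap\overline{B(x_0,r)}$ and $\chi=\varphi$ elsewhere. Since $\chi\le A_1t$ on $D_0$ and $\chi=0$ on $\Omega$, we obtain that
\[
\limsup_{j\to\infty}\|Eg_j\|^{1/j}_{B(\xi,\rho)}\le e^{A_1t},\qquad\limsup_{j\to\infty}\|Eg_j\|^{1/j}_{B(\xi,\rho)\cap\R^d}\le1 .
\]
As $\CC^d$ satisfies $\PL(\xi)$, $(Eg_j)_j$ belongs to $\OO^N_{A_2t|y|}(B(\xi,\rho'))$ for some $\rho'>0$. We take $\rho'$ so small that $g=qEg$ on $B(\xi,\rho')$ for all $g\in\FF(D)$. Then, $(h^j\sigma)_j=(g_j-b_j)_j$ belongs to $\FF_{A_3t|y|}(B(\xi,\rho')\cap D_1)$. If $z_0\in B(\xi,\rho')$, it follows from $(F1)$ that
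\[
|f(z_0)|\le|h(z_0)|\le e^{A_3t|y_0|}.
\]
Thus $V$ satisfies $\PL(\xi)$.
\end{proof}

Next, we construct right inverses over relatively compact sets. We first carry the Phragm\'en-Lindel\"of condition over from the associated varieties to the sheaf.

\begin{lemma}\label{modulePL}
Let $\FF$ be a coherent sheaf on $D$ whose restriction to $D\cap\R^d$ is of type $\PL$, and let $\xi\in D\cap\R^d$. There are a continuous seminorm $p$ on $\FF(D\cap\R^d)$, a neighbourhood $D'$ of $\xi$ and $A>0$ such that
\begin{equation}\label{PLseq}
(f_j)_j\in\FF_1(D)\ \mbox{ and }\ \limsup_{j\to\infty}p(f_j)^{1/j}\le1\quad\Longrightarrow\quad(f_j)_j\in\FF_{A|y|}(D').
\end{equation}
\end{lemma}
\begin{proof}
Call a coherent sheaf near $\xi$ \emph{good} if the conclusion holds for all sufficiently small $D$. It then holds for larger $D$ as well. If $V$ satisfies $\PL(\xi)$, then $\OO_V$ is good: take $p=\|\cdot\|_{V\cap D_1\cap\R^d}$ with $\xi\in D_1\Subset D$, and apply $\PL(\xi)$ on $D_1$ with $t=j$ to $e^{-\varepsilon j}f_j$, for each $\varepsilon>0$ and $j$ large. By $(F1)$, coherent subsheaves of good sheaves are good. In view of Lemma \ref{filtration}, it remains to show that $\FF$ is good if $\FF'\subseteq\FF$ and $\FF''=\FF/\FF'$ are.

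Choose $p''$, $D''$, $A''$ for $\FF''$ and $D$. We may assume that $D''$ is a ball on which $A''|y|\le1$. Next, choose $p'$, $D'$, $A'$ for $\FF'$ and $D''$. By $(F1)$, we may assume that $p'$ is the restriction of a continuous seminorm on $\FF(D''\cap\R^d)$. We view $p=p'+p''$ as a seminorm on $\FF(D\cap\R^d)$. Let $(f_j)_j$ satisfy the hypotheses in \eqref{PLseq}. Its image belongs to $\FF''_{A''|y|}(D'')$ and thus, by Lemma \ref{weightedB}$(i)$, has a preimage $(g_j)_j\in\FF_{A''|y|}(D'')$. Then, $(f_j-g_j)_j\in\FF'_1(D'')$ and, by \eqref{subexp}, $\limsup_jp'(f_j-g_j)^{1/j}\le1$. Hence, $(f_j-g_j)_j\in\FF'_{A'|y|}(D')$, and \eqref{PLseq} holds with $A=\max\{A',A''\}$.
\end{proof}

\begin{proposition}\label{local}
Let $q:\GG\to\FF$ be an epimorphism of coherent sheaves on $\Omega$, with $\FF$ of type $\PL$, and let $O\Subset\Omega$. Then, there is an operator $E:\FF(\Omega)\to\GG(O)$ such that $qEf=f|_O$ for all $f\in\FF(\Omega)$.
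\end{proposition}
\begin{proof}
Let $K\subset\Omega$ be a compact neighbourhood of $\overline O$. We construct $E$ on $\FF(K)$. Choose an epimorphism $\iota:\A^s\to\FF$ near $K$. Let $D$ be a bounded complex neighbourhood of $\overline O$ such that $D\cap\R^d\Subset\operatorname{int}K$ and such that $q$ and $\iota$ extend to epimorphisms on $D$. By Lemma \ref{modulePL} and compactness, \eqref{PLseq} holds for some $p$ and $A$ and some Stein neighbourhood $D'$ of $O$. By nuclearity, we may assume that $p$ is a Hilbert seminorm. Set $\varphi(z)=A|y|$.

Let $H_0$ be the Hilbert space associated with $p$. Let $H$ be the space of square integrable elements of $\OO(D)^s$ and let $J:H\to H_0$ be induced by $\iota$. We scale the norm of $H$ such that $\|J\|\le1$. Let $\Pi_j$ be the spectral projection of $(JJ^*)^{1/2}$ for the interval $(e^{-j},e^{1-j}]$ and set $R_j=J^*(JJ^*)^{-1}\Pi_j:H_0\to H$. Then,
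\[
JR_j=\Pi_j,\qquad R_j\Pi_j=R_j,\qquad\|R_j\|\le e^j .
\]
By \eqref{PLseq} and the closed graph theorem, $h\mapsto(\iota R_jh)_j$ is an operator from $H_0$ to $\FF_\varphi(D')$. As this space is nuclear, the operator belongs to $H_0'\,\widehat\otimes_\pi\,\FF_\varphi(D')$. Completed projective tensor products preserve surjections between Fr\'echet spaces. So, by Lemma \ref{weightedB}$(i)$, it lifts to an operator $h\mapsto(E_jh)_j$ from $H_0$ to $\GG_\varphi(D')$. We have $qE_j=\iota R_j$ and, for each $\varepsilon>0$, the operators
\begin{equation}\label{equi}
e^{-\varepsilon j}E_j:H_0\to\GG(D'\cap\{\varphi<\varepsilon\}),\qquad j\ge1,
\end{equation}
are equicontinuous.

Let $f\in\FF(K)$; we denote its image in $H_0$ by $f$ as well. Write $f=\iota g$ with $g\in\A(K)^s$ and set $g_j=P_{\lceil\delta j\rceil}(1_Kg)$. For $\delta>0$ small, \eqref{growth} and Lemma \ref{reconstruction} give
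\[
\|g_j\|_H\le Ce^{j/2},\qquad\|f-Jg_j\|_{H_0}\le Ce^{-cj},
\]
for some $c\in(0,1/2)$, and $\iota g_j\to f$ in $\FF(O)$. The operator $\operatorname{id}-\sum_{i\le j}\Pi_i$ is the spectral projection for $[0,e^{-j}]$, whence
\begin{equation}\label{tail}
\Big\|f-\sum_{i\le j}\Pi_if\Big\|_{H_0}\le\|f-Jg_j\|_{H_0}+e^{-j}\|g_j\|_H\le Ce^{-cj}.
\end{equation}
In particular, $\|\Pi_jf\|_{H_0}\le Ce^{-cj}$. By \eqref{equi} with $\varepsilon<c$, the series
\[
Ef=\sum_jE_j\Pi_jf
\]
converges in $\GG(O)$. By $(F3)$, $E$ is an operator. Finally, set $d_j=\sum_{i\le j}R_if-g_j$. Then, $\|d_j\|_H\le Ce^{(1-c)j}$ and, by \eqref{tail}, $p(\iota d_j)\le Ce^{-cj}$. Now \eqref{PLseq} yields $(e^{cj}\iota d_j)_j\in\FF_\varphi(D')$. Thus $\iota d_j\to0$ in $\FF(O)$ and
\[
qEf=\sum_j\iota R_jf=\lim_{j\to\infty}\iota g_j=f|_O .\qedhere
\]
\end{proof}

Condition $(R)$ allows us to glue these operators together.

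\begin{proposition}\label{gluing}
Let $q:\GG\to\FF$ be an epimorphism between coherent sheaves of type $\PL$ on $\Omega$. If $\FF(\Omega)$ satisfies $(R)$, then $q:\GG(\Omega)\to\FF(\Omega)$ has a continuous linear right inverse.
\end{proposition}
\begin{proof}
Set $F=\FF(\Omega)$ and let $p_0$ be as in $(R)$. The sheaf $\KK=\ker q$ is of type $\PL$. We extend it to a Stein neighbourhood $D$ of $\Omega$. Let $O_1\Subset O_2\Subset\cdots$ be an exhaustion of $\Omega$. For each $l$ fix an increasing fundamental sequence $(p_{l,n})_n$ of seminorms on $\KK(D\cap\widehat{O_l})$.

By Proposition \ref{local} there are operators $E_n:F\to\GG(O_{n+2})$ with $qE_nf=f|_{O_{n+2}}$. The difference $E_{n+1}-E_n$ takes values in $\KK(O_{n+2})$. Choose finitely many $k_{n,i}\in\KK(D)$ that generate $\KK$ over $O_{n+2}$. We apply Proposition \ref{local} to the epimorphism onto $\KK$ that they define. This gives operators $T_{n,i}:F\to\A(O_{n+1})$ such that
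\[
E_{n+1}-E_n=\sum_ik_{n,i}T_{n,i}\qquad\mbox{on }O_{n+1}.
\]
By Lemma \ref{permanence}$(ii)$ there are operators $G_{n,i}:F\to\A(\R^d)$ such that
\[
p_{l,n}\Big(\sum_ik_{n,i}(T_{n,i}-G_{n,i})f\Big)\le2^{-n}p_0(f),\qquad l\le n,\ f\in F.
\]
Set $\widetilde E_n=E_n-\sum_{m<n}\sum_ik_{m,i}G_{m,i}$. Then, $q\widetilde E_nf=f$ on $O_{n+2}$. For each $l$ the series $\sum_{n\ge l}(\widetilde E_{n+1}-\widetilde E_n)$ converges to an operator from $F$ to $\KK(D\cap\widehat{O_l})$. Hence, $\lim_n\widetilde E_n$ is a continuous linear right inverse of $q$.
\end{proof}

It remains to deduce $(R)$ from $(U)$. The real part of the resolution of an irreducible variety may be disconnected. The next lemma links its components through the complex fibres of the resolution. Its proof follows the classical Poincar\'e-Siegel argument with the Schwarz lemma.

\begin{lemma}\label{jets}
Let $\Gamma$ be a compact connected analytic subset of a complex manifold and let $a,b\in\Gamma$. There are $C_0\geq 1$ and a positive integer $k$ such that $|f|_{b,n}\le C_0^n|f|_{a,kn}$ for all $n\ge0$ and all functions $f$ that are holomorphic near $\Gamma$.
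\end{lemma}
\begin{proof}
As $f$ is constant on $\Gamma$, we may assume that $n\ge1$, and also that $a\neq b$. The assertion is transitive in $(a,b)$. By passing to irreducible components and resolving them, we may therefore assume that $\Gamma=\gamma(Y)$, where $Y$ is a compact connected complex manifold and $\gamma$ is holomorphic.

Choose finitely many coordinate unit balls $Y_i$ in $Y$ such that the concentric balls $Y_i'$ of radius $1/2$ cover $Y$, each $\gamma(\overline{Y_i})$ lies in a chart, and the centre of $Y_1$ is mapped to $a$. Let $v_i(w)=\log|f|_{\gamma(w),n}$, $w\in Y_i$, computed in the $i$th chart. The functions $v_i$ are plurisubharmonic and, by \eqref{chain}, $v_i\le v_{i'}+C_1n$ on $Y_i\cap Y_{i'}$. Here and below the constants do not depend on $f$ and $n$. Set $\mu=\max_i\sup_{Y_i}v_i$. We may assume that $\mu>-\infty$. Put $\delta_i=\mu-\sup_{Y_i'}v_i\ge0$. Since the $Y_i'$ cover $Y$, we have $\min_i\delta_i\le C_1n$.

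Suppose that $Y_i'\cap Y_{i'}'\neq\emptyset$. On this open set $v_i\le\mu-\delta_{i'}+C_1n$, while $v_i\le\mu$ on $Y_i$. The two-constants theorem gives $\delta_i\ge\vartheta(\delta_{i'}-C_1n)$ for some $\vartheta>0$. As $Y$ is connected, we conclude that $\delta_1\le C_2n$.

The functions $(\partial^\alpha f/\alpha!)\circ\gamma$, $|\alpha|\le n$, are bounded by $e^\mu$ on $Y_1$. So, for any positive integer $l$, they differ on $Y_1'$ by at most $2^{-ln}e^\mu$ from their Taylor polynomials of degree $ln$. By \eqref{chain}, these polynomials are bounded on $Y_1'$ by $C_3^n|f|_{a,(l+1)n}$, where $C_3$ depends on $l$. Hence,
\[
e^{\mu-C_2n}\le2^{-ln}e^\mu+C_3^n|f|_{a,(l+1)n}.
\]
If $2^{-l}\le e^{-C_2}/2$, this gives $e^\mu\le2(e^{C_2}C_3)^n|f|_{a,(l+1)n}$. Since $|f|_{b,n}\le e^\mu$ in one of the charts, the result follows.
\end{proof}

\begin{proposition}\label{irreducible}
Let $\PP\subset\A$ be a coherent sheaf of radical ideals on $\Omega$ and set $\BB=\A/\PP$. If $\BB$ is of type $\PL$ and $\BB(\Omega)$ is an integral domain, then $\BB(\Omega)$ satisfies $(R)$.
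\end{proposition}
\begin{proof}
Write $\BB=\OO_V|_\Omega$, where $V$ is analytic in an open set $D$ with $D\cap\R^d=\Omega$. By Remark \ref{PL-remark}$(iii)$, $\PP$ is the sheaf of all germs vanishing on $V\cap\Omega$. We may thus assume that $V$ is invariant under complex conjugation. Let $\nu$ be the normalization mapping. By Lemma \ref{components}$(ii)$, $\nu^{-1}(\Omega)$ is connected. In particular, $V$ has pure dimension $m$ along $\Omega$. If $m=0$, then $\BB(\Omega)=\CC$ and there is nothing to prove. So let $m\ge1$.

Let $\pi:\widetilde V\to V$ be the canonical resolution of singularities \cite{BM}. It is proper, it is biholomorphic over the regular part of $V$, and the conjugation lifts to an antiholomorphic involution of the manifold $\widetilde V$. The fixed point set $Z$ of this involution is a closed real analytic submanifold of dimension $m$, and $\widetilde V$ is a complexification of $Z$. We have $\pi=\nu\circ\pi'$, where $\pi'$ is proper and has connected fibres. We claim that
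\begin{equation}\label{realpoints}
\pi'(Z)=\nu^{-1}(\Omega).
\end{equation}
A point of $\nu^{-1}(\xi)$, $\xi\in\Omega$, is an irreducible component of the germ of $V$ at $\xi$. By Remark \ref{PL-remark}$(iii)$, this component contains real points that are regular points of $V$ and tend to $\xi$. Their preimages lie in $Z$. As $\pi$ is proper, they accumulate at a point of $Z$ above the given point of $\nu^{-1}(\xi)$. This shows \eqref{realpoints}.

Next, we show that $f\mapsto f\circ\pi$ is a topological embedding of $\BB(\Omega)$ into $\A(Z)$. By $(F2)$, it suffices to show that, for a compact cube $K\subset\Omega$ and $\widetilde K=\pi^{-1}(K)$, both mappings in
\[
\BB(K)\to\OO_{\widetilde V}(\widetilde K)\to\A(\widetilde K\cap Z)
\]
are topological embeddings. For the first one this follows from $(F1)$, since $\OO_V$ is a subsheaf of the coherent sheaf $\pi_*\OO_{\widetilde V}$. For the second one we use Baernstein's lemma \cite[Chapter 26]{MV}: an operator between $(DFS)$-spaces is a topological embedding if the preimages of bounded sets are bounded. Let $S\subset\OO_{\widetilde V}(\widetilde K)$ have bounded image and let $b\in\widetilde K$. By \eqref{realpoints}, the fibre of $\pi'$ through $b$ contains a point $a\in\widetilde K\cap Z$. Lemma \ref{jets} gives $|f|_{b,n}\le C^{n+1}$ for all $f\in S$ and $n\geq 0$. So the Taylor series at $b$ of the elements of $S$ converge and are uniformly bounded on a common polydisc. The set $\widetilde K$ is semianalytic and thus locally connected. Let $K_b$ be a compact connected neighbourhood of $b$ in $\widetilde K$ that lies in this polydisc. By the identity theorem, each $f\in S$ coincides near $K_b$ with the sum of its Taylor series at $b$. Hence, $S$ is bounded in $\OO_{\widetilde V}(K_b)$. By $(F2)$, $S$ is bounded.

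We now view $\BB(\Omega)$ as a subspace of $\A(Z)$. Call two components of $Z$ adjacent if they meet the same fibre of $\pi'$. By Lemma \ref{jets}, adjacent components control each other. Let $Z'$ be the union of all components that can be joined to a fixed one by a finite chain of adjacent components. Then, $\pi'(Z')$ and $\pi'(Z\setminus Z')$ are closed and disjoint. By \eqref{realpoints} they cover the connected set $\nu^{-1}(\Omega)$, whence $Z'=Z$. The result follows from Proposition \ref{linked}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
Let $K$ be a set of uniqueness for $\FF$. Denote by $\mathfrak C$ the class of all coherent sheaves of type $\PL$ on $\Omega$ for which $K$ is a set of uniqueness. We first show the following global version of the step in the proof of Lemma \ref{filtration}: \emph{every non-zero $\mathcal H\in\mathfrak C$ has a non-zero coherent subsheaf $\mathcal H'$ such that $\mathcal H'(\Omega)$ satisfies $(R)$ and $\mathcal H/\mathcal H'\in\mathfrak C$.} We repeatedly use that, by Theorem A, a coherent subsheaf is determined by its global sections.

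For $f\in\mathcal H(\Omega)$ and $g\in\A(\Omega)$ we have $gf=0$ as soon as this holds near $K$. Therefore, the annihilators of the elements of $\mathcal H(\Omega)$ satisfy the ascending chain condition. Choose $f\neq0$ whose annihilator $P$ is maximal among those of the non-zero elements. Then, $P$ is prime. Let $\PP$ be the annihilator sheaf of $f$, so that $P=\PP(\Omega)$, and set $\BB=\A/\PP$. If $g$ is a global section of the coherent sheaf $\sqrt{\PP}$, then $g^nf=0$ near $K$ for some $n$. Thus $g^n\in P$ and $g\in P$. Hence, $\PP$ is radical. Moreover, $\BB\cong\A f\subseteq\mathcal H$ is of type $\PL$. By Proposition \ref{irreducible}, $\BB(\Omega)$ satisfies $(R)$.

Let $g_1,\dots,g_s\in P$ generate $\PP$ near $K$ and let $\mathcal H'$ be the kernel of the morphism $\mathcal H\to\mathcal H^s$, $h\mapsto(g_ih)_i$. Then, $f\in\mathcal H'(\Omega)$, and $\mathcal H/\mathcal H'\subseteq\mathcal H^s$ belongs to $\mathfrak C$. Each $h\in\mathcal H'(\Omega)$ is annihilated by $P$ near $K$ and thus on $\Omega$. So $\mathcal H'$ is a $\BB$-module and, by the maximality of $P$, every non-zero $h\in\mathcal H'(\Omega)$ has annihilator sheaf $\PP$.

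Choose global sections $\phi_1,\dots,\phi_r$ of $\mathcal Hom(\mathcal H',\BB)$ that generate this sheaf near $K$. We claim that $\phi=(\phi_i)_i:\mathcal H'\to\BB^r$ is a monomorphism. Otherwise, there are $h\in\mathcal H'(\Omega)$ and $\xi\in K$ with $\phi(h)=0$ and $h_\xi\neq0$. Then, all homomorphisms $\mathcal H'_\xi\to\BB_\xi$ vanish on $h_\xi$. Since $\BB_\xi$ is a reduced Noetherian ring, this means that $h_\xi$ is annihilated by a non-zero-divisor of $\BB_\xi$. This is impossible as the annihilator of $h_\xi$ is $\PP_\xi$. By $(F1)$ and Lemma \ref{permanence}$(i)$, $\mathcal H'(\Omega)$ satisfies $(R)$.

Applying this step repeatedly, we find coherent subsheaves $0=\FF^{(0)}\subset\FF^{(1)}\subset\cdots$ of $\FF$ such that $\FF/\FF^{(i)}\in\mathfrak C$ and $(\FF^{(i+1)}/\FF^{(i)})(\Omega)$ satisfies $(R)$. As $K$ is a set of uniqueness for $\FF/\FF^{(i)}$, each inclusion is strict at some point of $K$. Hence, $\FF^{(n)}=\FF$ for some $n$. Suppose that $(\FF/\FF^{(i+1)})(\Omega)$ satisfies $(R)$. Then, Proposition \ref{gluing} gives
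\[
(\FF/\FF^{(i)})(\Omega)\cong(\FF^{(i+1)}/\FF^{(i)})(\Omega)\times(\FF/\FF^{(i+1)})(\Omega),
\]
so this space satisfies $(R)$ as well. By descending induction, $\FF(\Omega)$ satisfies $(R)$. One more application of Proposition \ref{gluing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{closed}, $\A(\Omega)^N/M=\FF(\Omega)$, and $(i)$ means that $\A(\Omega)^N\to\FF(\Omega)$ has a continuous linear right inverse $E$.

$(i)\Rightarrow(ii)$ By Proposition \ref{necessity}, $\FF$ is of type $\PL$. Since $\Omega$ is connected, $f\mapsto\|Ef\|_O$ is a continuous norm on $\FF(\Omega)$ for any non-empty $O\Subset\Omega$.

$(ii)\Rightarrow(iii)$ A continuous norm on $\FF(\Omega)$ is dominated by a continuous seminorm on some $\FF(K)$. This $K$ is a set of uniqueness.

$(iii)\Rightarrow(i)$ Apply Theorem \ref{splitting} with $\GG=\A^N$.
\end{proof}

\end{document}
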